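\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tem}{\widetilde{M}}
\newcommand{\tnab}{\widetilde{\nabla}}
\newcommand{\ro}{\mathsf{P}}
\newcommand{\G}{\mathrm{G}_{2(2)}}
\newcommand{\lag}{\mathfrak{g}_{2(2)}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A potential for ambient metrics with holonomy $\mathrm{G}_{2(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leistner and Nurowski on an
8-parameter family of conformal structures whose Fefferman-Graham ambient
metrics are explicit and, generically, have holonomy $\mathrm{G}_{2(2)}$.
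The ambient metric is written in terms of a single function. One linear
equation for this function makes the Levi-Civita connection form
$\mathfrak{g}_{2(2)}$-valued. The whole holonomy algebra is then generated by
one curvature endomorphism and its derivatives along one vector field. All
calculations are done by hand and are contained in the text.
\end{abstract}

\maketitle

\section{Introduction}

An underdetermined ODE
\[
z'=F(x,y,y',y'',z),\qquad F_{y''y''}\neq0,
\]
defines, on a connected open set $M\subset\rr^5$ with coordinates
$(x,y,p=y',q=y'',z)$, the $(2,3,5)$-distribution
\[
S=\ker\{\d y-p\,\d x,\ \d p-q\,\d x,\ \d z-F\,\d x\}.
\]
In Ref.~\cite{N1} Nurowski showed that $S$ determines a conformal class
$[g_F]$ of signature $(3,2)$. For analytic $F$, the Fefferman-Graham
construction \cite{FG} turns this class into a Ricci-flat metric $\tg_F$ of
signature $(4,3)$, the ambient metric (see Section~\ref{ambientsec}). We give a
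new proof of the following result. Its first part was found in Ref.~\cite{N2} by
computer algebra, and its second part is due to Leistner and Nurowski \cite{LN}.

\begin{theo}\label{main}
Let $a_0,\dots,a_6,b\in\rr$ and
\begin{equation}\label{F}
F=q^2+\sum_{i=0}^6a_ip^i+bz .
\end{equation}
\begin{enumerate}
\item The class $[g_F]$ has a representative $g_F$, with Schouten tensor $\ro$
and Bach tensor $B$, whose ambient metric is
\[
\tg_F=-2\,\d t\,\d u+t^2g_F-2tu\,\ro-u^2B .
\]
\item If $(a_3,a_4,a_5,a_6)\neq0$, then the holonomy group of $\tg_F$ is $\G$.
This holds on every non-empty connected open subset of
$\tem=\rr_+\times M\times\rr$.
\end{enumerate}
\end{theo}

The proof in \cite{LN} verifies Ricci-flatness and a parallel spinor equation by
direct calculation and then appeals to Berger's list. Invariant subspaces are
excluded by translating them into the existence of special metrics in $[g_F]$,
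which are ruled out case by case. Graham and Willse \cite{GW} later proved that
the holonomy lies in $\G$ for all oriented analytic $(2,3,5)$-distributions, by
extending parallel tractors to the ambient space (see also \cite{CGGH}). Their
criterion for equality does not apply to \eqref{F}.

The work closest to ours is that of Anderson, Leistner and Nurowski \cite{ALN},
which makes use of Maple. For $F=q^2+f(x,y,p)+h(x,y)z$ they show that the
Fefferman-Graham equations are linear. They derive a first order linear system
with the same analytic solutions, obtain from it the parallel spinor and
three-form, and give a criterion for full holonomy. The insight that a linear
system governs the $\G$-structure is theirs. What we add is the elimination of
$b$, a scalar potential for all the unknown coefficients of the metric, and a
frame in which both the connection and its holonomy can be computed in a few
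lines. Neither the Ricci nor the Weyl tensor is calculated, and there are no
spinors, tractors, classification results or case distinctions.

We first deduce the theorem from the statements of Sections~\ref{potsec}
and~\ref{holsec}. Besides textbook facts on holonomy and on $\lag$, three things
are quoted there: Nurowski's formula for the class $[g_F]$, the uniqueness and the
first two coefficients of the Fefferman-Graham expansion, and Bonan's theorem that
$\mathrm{G}_2$-metrics are Ricci-flat.

\begin{proof}[Proof of Theorem \ref{main}]
After a change of coordinates (Lemma~\ref{nob}) we have $F=q^2+f(x,y,p)$, where
$f$ is analytic and is a polynomial of degree at most six in $p$. We write
$f_j=\partial_p^jf$. The hypothesis of (2) becomes $f_3\not\equiv0$. Put $r=u/t$
and
\begin{equation}\label{phi}
\phi=f+\frac{r}{40}f_2+\frac{r^2}{40\cdot48}f_4+\frac{r^3}{40\cdot48\cdot24}f_6 .
\end{equation}
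The operator $40\partial_r-16r\partial_r^2$ maps $r$, $r^2$, $r^3$ to $40$, $48r$,
$24r^2$. Hence
\begin{equation}\label{pde}
\phi_{pp}=40\phi_r-16r\phi_{rr}.
\end{equation}
Formula \eqref{tg} below associates to $\phi$ an analytic metric
$\tg=-2\,\d t\,\d u+t^2g_r$ on $\tem$, for which we will show the following.
\begin{enumerate}
\item[(A)] The family $g_r$ is a polynomial of degree at most two in $r$, with
$g_0=g_F$. Its linear coefficient, as an endomorphism, has square zero
(Lemma~\ref{quadratic}).
\item[(B)] Because of \eqref{pde}, the holonomy group of $\tg$ lies in $\G$, and so
$\tg$ is Ricci-flat (Proposition~\ref{connection}).
\item[(C)] The holonomy group is equal to $\G$ on each connected open set on which
$\phi_{pr}\not\equiv0$ (Proposition~\ref{full}).
\end{enumerate}
By (B) and the uniqueness in Theorem~\ref{fg}, $\tg$ is the ambient metric of
$g_F$. Comparing (A) with the general expansion \eqref{expansion} gives $\ro^2=0$
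and $g_r=g_F-2r\ro-r^2B$, which is (1). If $f_3\not\equiv0$, the analytic function
$\phi_{pr}=\frac1{40}f_3+\frac{r}{960}f_5$ vanishes identically on no open set, and
(2) follows from (C).
\end{proof}

\section{The ambient metric in dimension five}\label{ambientsec}

For a metric $g$ in dimension five with Weyl tensor $W$, the Schouten and Bach
tensors are
\[
\ro=\tfrac13\big(Ric-\tfrac18\,Scal\cdot g\big),\qquad
B_{ij}=\nabla^k(\nabla_k\ro_{ij}-\nabla_j\ro_{ik})-\ro^{kl}W_{kijl}.
\]
We write $(\ro^2)_{ij}=\ro_{ik}\ro^k{}_j$. The next statement is the
five-dimensional case of the Fefferman-Graham theorem in normal form. The variable
$\rho$ of \cite{FG} is our $-r$.

\begin{theo}[{\cite[Chapters 2 and 3]{FG}, \cite{K}}]\label{fg}
Let $g$ be an analytic metric on a $5$-manifold $M$. Near $r=0$ there is exactly
one analytic family of metrics $g_r$ with $g_0=g$ such that
\[
\tg=-2\,\d t\,\d u+t^2g_r,\qquad t>0,\quad r=u/t,
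\]
is Ricci-flat. It satisfies
\begin{equation}\label{expansion}
g_r=g-2r\ro+r^2(\ro^2-B)+O(r^3).
\end{equation}
\end{theo}

This $\tg$ is the \emph{ambient metric}. Up to diffeomorphisms of neighbourhoods of
$\{u=0\}$ it depends only on the conformal class of $g$.

\section{A potential for the truncated ambient metric}\label{potsec}

The class $[g_F]$ depends only on the distribution $S$, so we may choose
coordinates in which the term $bz$ is absent.

\begin{lem}\label{nob}
An analytic diffeomorphism of $\rr^5$ takes the distribution of \eqref{F} to that of
$q^2+f(x,y,p)$, where $c=b/2$ and
\[
f=\sum_{i=0}^6a_i\e^{(i-2)cx}(p+cy)^i+(2cp+c^2y)^2-2c^2p^2 .
\]
In particular, $f_3\equiv0$ if and only if $a_3=a_4=a_5=a_6=0$.
\end{lem}

\begin{proof}
Keep $x$ and define $\bar y,\bar p,\bar q,\bar z$ by
\begin{align*}
y&=\e^{cx}\bar y, & p&=\e^{cx}(\bar p+c\bar y),\\
q&=\e^{cx}(\bar q+2c\bar p+c^2\bar y), &
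z&=\e^{2cx}(\bar z+2c\bar p^2+2c^2\bar y\bar p).
\end{align*}
The first three formulae are a rescaling of $y$ and its prolongation. Thus
$\d y-p\,\d x$ and $\d p-q\,\d x$ span the same system as $\d\bar y-\bar p\,\d x$ and
$\d\bar p-\bar q\,\d x$. Modulo this system,
\[
\e^{-2cx}(\d z-bz\,\d x)\equiv
\d\bar z+\big(2\bar q(2c\bar p+c^2\bar y)+2c^2\bar p^2\big)\d x .
\]
Subtracting $\e^{-2cx}(q^2+\sum a_ip^i)\,\d x$ leaves
$\d\bar z-\big(\bar q^2+f(x,\bar y,\bar p)\big)\d x$.
\end{proof}

From now on $F=q^2+f(x,y,p)$ and $\kappa=\d y-p\,\d x$. Since $F_q=2q$ and $F_z=0$,
only five terms survive in Nurowski's formula \cite[(1.3)]{N2} for a metric in
$[g_F]$:
\begin{multline*}
-9F_{pp}F_{qq}^3\,\kappa^2+30F_{qq}^4\,\kappa\,\d q-30F_pF_{qq}^3\,\kappa\,\d x\\
+30F_{qq}^3\big(\d z-F\d x-F_q(\d p-q\,\d x)\big)\d x-20F_{qq}^4(\d p-q\,\d x)^2 .
\end{multline*}
Dividing by $-40$ we get our representative,
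\begin{equation}\label{gF}
g_F=g_*+6f\,\d x^2+6f_1\,\kappa\,\d x+\tfrac95f_2\,\kappa^2,
\end{equation}
where
\[
g_*=8(\d p-q\,\d x)^2-6(\d z-2q\,\d p+q^2\d x)\,\d x-12\kappa\,\d q .
\]

For any function $\phi(x,y,p,r)$ we define a coframe on $M$, depending on the
parameter $r$, by
\begin{equation}\label{eta}
\begin{aligned}
\eta^1&=\d x,\qquad \eta^3=-2(\d p-q\,\d x),\qquad \eta^4=6\kappa,\\
\eta^2&=\d q-\tfrac14\phi_p\,\eta^1-\phi_r\,\eta^4,\\
\eta^5&=-3(\d z-2q\,\d p+q^2\d x)+(3\phi-r\phi_r)\,\eta^1+\tfrac14\phi_p\,\eta^4 .
\end{aligned}
\end{equation}
At $r=0$ this is a modification of the coframe in \cite{N2}; the device of
absorbing the dependence on $u$ into a coframe appears in \cite{LN}. We set
\begin{equation}\label{tg}
g_r=2\eta^1\eta^5-2\eta^2\eta^4+2(\eta^3)^2,\qquad
\tg=-2\,\d t\,\d u+t^2g_r,\qquad r=u/t .
\end{equation}
Then $\tg$ has signature $(4,3)$ wherever $\phi$ is defined, and
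\begin{equation}\label{gr}
g_r=g_*+2(3\phi-r\phi_r)\,\d x^2+6\phi_p\,\kappa\,\d x+72\phi_r\,\kappa^2 .
\end{equation}

\begin{lem}\label{quadratic}
For $\phi$ as in \eqref{phi}, $g_r$ is a polynomial of degree at most two in $r$, and
$g_0=g_F$. The coefficient of $r$, as an endomorphism with respect to $g_F$, has
square zero.
\end{lem}

\begin{proof}
At $r=0$ formula \eqref{gr} reduces to \eqref{gF}. The cubic term of $\phi$ cancels in
$3\phi-r\phi_r$, disappears from $\phi_p$ because $f_7=0$, and becomes quadratic in
$\phi_r$. The coefficient of $r$ is a quadratic form in $\eta^1$ and $\eta^4$, and by
\eqref{tg} these two covectors span a totally null plane.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{main} identifies the coefficients of $r$ and $r^2$ in
\eqref{gr} as $-2\ro$ and $-B$. Therefore
\begin{align*}
\ro&=-\tfrac1{80}\big(4f_2\,\d x^2+6f_3\,\kappa\,\d x+3f_4\,\kappa^2\big),\\
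B&=-\tfrac1{1920}\big(2f_4\,\d x^2+6f_5\,\kappa\,\d x+9f_6\,\kappa^2\big).
\end{align*}
For $b=0$ this agrees with \cite{N2}, after a constant rescaling of $g_F$.
\end{rem}

\section{The Levi-Civita connection and its holonomy}\label{holsec}

Let $e_0,\dots,e_6$ be the standard basis of $\rr^7$, with dual basis $e^i$ and scalar
product
\begin{equation}\label{scalar}
-2e^0e^6+2e^1e^5-2e^2e^4+2(e^3)^2 .
\end{equation}
We realise $\lag\subset\mathfrak{so}(4,3)$ as the algebra of matrices
\begin{equation}\label{matrix}
\begin{pmatrix}
h_1+h_2&y_1&y_2&2y_3&y_4&y_5&0\\
x_1&h_1&y_0&-2y_2&-y_3&0&y_5\\
x_2&x_0&h_2&2y_1&0&-y_3&-y_4\\
x_3&-x_2&x_1&0&y_1&y_2&y_3\\
x_4&-x_3&0&2x_1&-h_2&y_0&-y_2\\
x_5&0&-x_3&2x_2&x_0&-h_1&y_1\\
0&x_5&-x_4&2x_3&-x_2&x_1&-h_1-h_2
\end{pmatrix},
\end{equation}
and $\G$ as the corresponding connected subgroup of $\mathrm{SO}(4,3)$. Let $X_i$ and
$Y_i$ be the coefficient matrices of $x_i$ and $y_i$. They are root vectors, and the
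brackets we need are listed in the Appendix.

With $\eta=\sum_{i=1}^5\eta^ie_i$, the coframe
\[
\theta=\d t\,e_0+t\eta+\d u\,e_6
\]
identifies each tangent space of $(\tem,\tg)$ isometrically with $\rr^7$. We solve the
structure equation $\d\theta+\Gamma\wedge\theta=0$ by a $\lag$-valued one-form $\Gamma$.
This is a standard way of bounding holonomy, used for subgroups of $\G$ for example in
\cite{FK}. A dot denotes $\partial_r$. Only $\eta^2$ and $\eta^5$ depend on $r$, and we
put
\begin{align*}
\mu&=\dot\eta^5=(2\phi_r-r\phi_{rr})\,\eta^1+\tfrac14\phi_{pr}\,\eta^4,\\
\sigma&=-\dot\eta^2=\tfrac14\phi_{pr}\,\eta^1+\phi_{rr}\,\eta^4 .
\end{align*}
The forms $\omega^i=\eta^i-r\dot\eta^i$ are again a coframe on $M$, namely
\[
(\omega^1,\dots,\omega^5)=(\eta^1,\ \eta^2+r\sigma,\ \eta^3,\ \eta^4,\ \eta^5-r\mu).
\]

\begin{prop}\label{connection}
If $\phi$ solves \eqref{pde}, the Levi-Civita connection form of $\tg$ in the coframe
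$\theta$ is
\begin{equation}\label{Gamma}
\Gamma=\sum_{i=1}^5\omega^iX_i+\nu X_0+\mu Y_1+\sigma Y_4,
\end{equation}
where $\nu$ is a combination of $\eta^1,\eta^3,\eta^4$ with coefficients independent of
$z$. In particular, the holonomy group of $\tg$ is contained in $\G$, and $\tg$ is
Ricci-flat.
\end{prop}

\begin{proof}
The connection \eqref{Gamma} is metric for every $\nu$, so we have to choose $\nu$ such
that its torsion vanishes. Let $\d_M$ be the exterior derivative on $M$ at fixed $r$.
From $t\,\d r=\d u-r\,\d t$ we get
\[
\d\theta=\d t\wedge(\eta-r\dot\eta)+\d u\wedge\dot\eta+t\,\d_M\eta .
\]
The form $\Gamma$ was chosen such that $\Gamma e_0=\eta-r\dot\eta$ and
$\Gamma e_6=\dot\eta$. Hence the terms with $\d t$ and $\d u$ cancel, and
$\d\theta+\Gamma\wedge\theta=t\tau$ with $\tau=\d_M\eta+\Gamma\wedge\eta$. Writing
$\eta^{ij}=\eta^i\wedge\eta^j$, we read off the components of $\tau$ from the rows of
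\eqref{matrix}:
\begin{align*}
\tau^0&=\mu\wedge\eta^1+\sigma\wedge\eta^4,\\
\tau^1&=\d_M\eta^1,\\
\tau^2&=\d_M\eta^2+2\mu\wedge\eta^3+\nu\wedge\eta^1,\\
\tau^3&=\d_M\eta^3+\eta^1\wedge(2\eta^2+r\sigma)+\mu\wedge\eta^4,\\
\tau^4&=\d_M\eta^4-3\eta^{31},\\
\tau^5&=\d_M\eta^5+(3\eta^2+2r\sigma)\wedge\eta^3+\nu\wedge\eta^4,\\
\tau^6&=-r\tau^0 .
\end{align*}
Five of these vanish for every $\phi$. Indeed,
$\tau^0=\frac14\phi_{pr}(\eta^{41}+\eta^{14})=0$, so $\tau^6=0$. Moreover
\[
\d_M\eta^1=0,\qquad \d_M\eta^4=3\eta^{31},\qquad \d_M\eta^3=-2\eta^1\wedge\d q,
\]
which gives $\tau^1=\tau^4=0$ and
$\tau^3=\big(-2\phi_r+r\phi_{rr}+(2\phi_r-r\phi_{rr})\big)\eta^{14}=0$.

For $\tau^2$ and $\tau^5$ it is enough to calculate modulo $\eta^{14}$, because such
terms will be absorbed by $\nu$. For a function $w(x,y,p,r)$, the form
$\d_Mw+\frac12w_p\eta^3$ is a combination of $\eta^1$ and $\eta^4$. Thus, modulo
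$\eta^{14}$,
\begin{align*}
\d_M\eta^2&\equiv(\tfrac18\phi_{pp}-3\phi_r)\,\eta^{31}+\tfrac12\phi_{pr}\,\eta^{34},\\
2\mu\wedge\eta^3&=(2r\phi_{rr}-4\phi_r)\,\eta^{31}-\tfrac12\phi_{pr}\,\eta^{34},\\
\d_M\eta^5&\equiv-3\,\d q\wedge\eta^3-(\tfrac34\phi_p-\tfrac12r\phi_{pr})\,\eta^{31}
-\tfrac18\phi_{pp}\,\eta^{34},\\
(3\eta^2+2r\sigma)\wedge\eta^3&=3\,\d q\wedge\eta^3
+(\tfrac34\phi_p-\tfrac12r\phi_{pr})\,\eta^{31}+(3\phi_r-2r\phi_{rr})\,\eta^{34}.
\end{align*}
We add these lines in pairs and use \eqref{pde} in the form
$\frac18\phi_{pp}+2r\phi_{rr}=5\phi_r$. The result is
\[
\tau^2=(\nu-2\phi_r\eta^3)\wedge\eta^1+k\,\eta^{14},\qquad
\tau^5=(\nu-2\phi_r\eta^3)\wedge\eta^4+l\,\eta^{14}.
\]
The functions $k$ and $l$ do not involve $\nu$. They are independent of $z$, since
\eqref{eta} is invariant under translations in $z$. Now
$\nu=2\phi_r\eta^3+k\eta^4-l\eta^1$ gives $\tau=0$.

As $\Gamma$ is $\lag$-valued in a global frame, parallel transport along any curve is
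given in this frame by an element of $\G$. Finally, by Bonan's theorem \cite{Bo} (see
also \cite{Br}), every algebraic curvature tensor with values in $\mathfrak{g}_2$ has
vanishing Ricci contraction. This linear statement is unaffected by complexification, so
it holds for both real forms.
\end{proof}

\begin{prop}\label{full}
Let $\phi$ solve \eqref{pde}, and let $N\subset\tem$ be a connected open set on which
$\phi_{pr}\not\equiv0$. Then the holonomy group of $(N,\tg)$ is $\G$.
\end{prop}

\begin{proof}
Put $m=2\phi_r-r\phi_{rr}$ and $n=\frac14\phi_{pr}$, and let $U\subset N$ be the
non-empty open set where $n\neq0$. The holonomy algebras of $(N,\tg)$ at the points of
$N$ form a bundle of Lie algebras, which is invariant under parallel transport and
contains all curvature endomorphisms \cite[Chapter II]{KN}. Let $\cH$ be the space of its
smooth sections over $U$, regarded via $\theta$ as $\lag$-valued functions. Then $\cH$ is
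a $C^\infty(U)$-module, closed under brackets and under the covariant derivatives
$\tnab_vA=v(A)+[\Gamma(v),A]$. Since $\G$ is connected and contains the holonomy group,
it suffices to show that $\cH$ contains a set of generators of $\lag$.

Let $v$ be the vector field tangent to $M$ with $\omega^1(v)=1$ and $\omega^i(v)=0$ for
$i>1$. Then
\[
\Gamma(v)=X_1+mY_1+nY_4+\nu(v)X_0,\qquad \Gamma(\partial_z)=-3X_5 .
\]
The form $\Gamma$ is invariant under translations in $z$ and $\Gamma(\partial_z)$ is
constant, so $\d\Gamma(\partial_z,\cdot)=0$ by Cartan's formula. Hence the curvature
satisfies
\[
\widetilde R(\partial_z,v)=[\Gamma(\partial_z),\Gamma(v)]=-3n[X_5,Y_4]=-3nX_0 ,
\]
and $X_0\in\cH$. It follows that $\cH$ is preserved by the operator
\[
DA:=\tnab_vA-\nu(v)[X_0,A]=v(A)+[X_1+mY_1+nY_4,\,A].
\]
With $H_i=[Y_i,X_i]$, the table in the Appendix gives
\begin{align}
DX_0&=-X_2,\qquad DX_2=2X_3-3mX_0,\qquad DX_3=3X_4-nY_1+2mX_2,\label{D1}\\
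DY_1&=-H_1,\qquad DX_4=nH_4+mX_3,\label{D2}\\
DH_1&=2X_1-2mY_1-3nY_4,\qquad DH_4=X_1-mY_1-2nY_4.\label{D3}
\end{align}
By \eqref{D1}, $\cH$ contains $X_2$, $X_3$ and $K=3X_4-nY_1$. By \eqref{D2} it then
contains
\[
L=DK-3mX_3=n(H_1+3H_4)-v(n)Y_1 .
\]
The element $H_1+3H_4$ acts on $X_4$ and $Y_1$ with the different eigenvalues $-9$ and
$5$. Therefore $L$ separates the two summands of $K$:
\[
[L,K]=-9nK-14n^2Y_1-3v(n)X_3 .
\]
Thus $Y_1\in\cH$, and so $X_4\in\cH$. Now \eqref{D2} gives $H_1,H_4\in\cH$. By \eqref{D3}
we get $nY_4=DH_1-2DH_4\in\cH$, and then $X_1\in\cH$. Finally,
$(\operatorname{ad}X_1)^3Y_4$ is a non-zero multiple of $Y_0$. So $\cH$ contains
$X_0,X_1,Y_0,Y_1$. These are root vectors for the simple roots and their negatives, and
they generate $\lag$.
\end{proof}

This establishes (A), (B) and (C), and with them Theorem~\ref{main}.

\begin{rem}
The hypothesis in part (2) of Theorem~\ref{main} is also necessary. If $f_3\equiv0$, then
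$\sigma=0$, and \eqref{Gamma} shows that the null plane spanned by $e_5$ and $e_6$ is
parallel.
\end{rem}

\section*{Appendix}

We collect the conventions and formulae for $\lag$. The matrices \eqref{matrix} are its
standard seven-dimensional representation in a weight basis. To confirm the signs, recall
that $\lag$ is the $14$-dimensional annihilator of a generic three-form of split type
\cite{Br}, which we take in the normal form
\[
e^{036}+e^{135}-e^{234}-e^{045}-e^{126}.
\]
The matrices $X_0,X_1,Y_0,Y_1$ annihilate this form and the scalar product
\eqref{scalar}. Furthermore,
\[
X_2=[X_0,X_1],\quad 2X_3=[X_1,X_2],\quad 3X_4=[X_1,X_3],\quad X_5=[X_0,X_4],
\]
and $Y_i$ is the adjoint of $X_i$ for the Euclidean product
$\operatorname{diag}(1,1,1,2,1,1,1)$. The diagonal matrices in \eqref{matrix} are spanned
by
\begin{align*}
H_1=[Y_1,X_1]&=\operatorname{diag}(1,-1,2,0,-2,1,-1),\\
H_4=[Y_4,X_4]&=\operatorname{diag}(1,0,1,0,-1,0,-1).
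\end{align*}
So the $14$-dimensional space \eqref{matrix} lies in the annihilator, and hence is equal
to it.

In terms of the simple roots $\alpha=h_2$ and $\beta=h_1-h_2$, the roots of
$Y_0,\dots,Y_5$ are
\[
\beta,\quad\alpha,\quad\alpha+\beta,\quad2\alpha+\beta,\quad3\alpha+\beta,\quad
3\alpha+2\beta,
\]
and those of $X_0,\dots,X_5$ are their negatives. The following table gives $[A,A']$ for
$A$ in the left column and $A'$ in the top row:
\[
\begin{array}{c|cccccccc}
 &X_0&X_2&X_3&X_4&X_5&Y_1&H_1&H_4\\ \hline
X_1&-X_2&2X_3&3X_4&0&0&-H_1&2X_1&X_1\\
Y_1&0&-3X_0&2X_2&X_3&0&0&-2Y_1&-Y_1\\
Y_4&0&0&-Y_1&H_4&-X_0&0&-3Y_4&-2Y_4
\end{array}
\]
Apart from the two entries that define $H_1$ and $H_4$, each entry is determined up to a
factor by adding roots, and the factor is found by evaluating on one basis vector. For
example, $[Y_4,X_3]e_1=-Y_4e_4=-e_0=-Y_1e_1$.

\begin{thebibliography}{99}

\bibitem{ALN} I.~M. Anderson, T.~Leistner and P.~Nurowski,
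Explicit ambient metrics and holonomy,
\emph{J. Differential Geom.} \textbf{114} (2020), 193--242. arXiv:1501.00852.

\bibitem{Bo} E.~Bonan,
Sur des vari\'et\'es riemanniennes \`a groupe d'holonomie $G_2$ ou $\mathrm{Spin}(7)$,
\emph{C. R. Acad. Sci. Paris} \textbf{262} (1966), 127--129.

\bibitem{Br} R.~L. Bryant,
Metrics with exceptional holonomy,
\emph{Ann. of Math.} \textbf{126} (1987), 525--576.

\bibitem{CGGH} A.~\v{C}ap, A.~R. Gover, C.~R. Graham and M.~Hammerl,
Conformal holonomy equals ambient holonomy,
\emph{Pacific J. Math.} \textbf{285} (2016), 303--318.

\bibitem{FG} C.~Fefferman and C.~R. Graham,
\emph{The Ambient Metric}, Annals of Mathematics Studies 178,
Princeton University Press, 2012.

\bibitem{FK} A.~Fino and I.~Kath,
Local type I metrics with holonomy in $\mathrm{G}_2^*$,
\emph{SIGMA} \textbf{14} (2018), 081. arXiv:1705.00023.

\bibitem{GW} C.~R. Graham and T.~Willse,
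Parallel tractor extension and ambient metrics of holonomy split $G_2$,
\emph{J. Differential Geom.} \textbf{92} (2012), 463--505. arXiv:1109.3504.

\bibitem{K} S.~Kichenassamy,
On a conjecture of Fefferman and Graham,
\emph{Adv. Math.} \textbf{184} (2004), 268--288.

\bibitem{KN} S.~Kobayashi and K.~Nomizu,
\emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{LN} T.~Leistner and P.~Nurowski,
Conformal structures with $\mathrm{G}_{2(2)}$-ambient metrics, arXiv:0904.0186.
Published as: Ambient metrics with exceptional holonomy,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{11} (2012), 407--436.

\bibitem{N1} P.~Nurowski,
Differential equations and conformal structures,
\emph{J. Geom. Phys.} \textbf{55} (2005), 19--49. arXiv:math/0406400.

\bibitem{N2} P.~Nurowski,
Conformal structures with explicit ambient metrics and conformal $G_2$ holonomy,
in \emph{Symmetries and Overdetermined Systems of Partial Differential Equations},
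IMA Vol. Math. Appl. 144, Springer, 2008, 515--526. arXiv:math/0701891.

\end{thebibliography}

\end{document}
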